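\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Notation}[Lemma]{Notation}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\trho}{\tilde\rho}

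\begin{document}
\title[Sharp division by the moment map]{Sharp division by the moment map and the regularity of the centralizer of invariant functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact connected Lie group $G$ acts on a connected symplectic manifold $M$ with a proper moment map $\Phi$. Karshon and Lerman proved that a smooth function which is formally a pullback by $\Phi$ is the pullback of a smooth function. We prove the optimal form of this theorem in finite differentiability.

\noindent 1. A $C^{2k}$ function on $M$ is the pullback of a $C^k$ function if and only if it descends to a function with a Taylor expansion of order $k$ at each point of $\Phi(M)$. One linear operator performs the division for all $k\le\infty$ and all moduli of continuity.

\noindent 2. The loss of half of the derivatives is optimal on every compact $M$ whose image is not a single orbit.

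\noindent 3. The conjecture of Guillemin and Sternberg holds in the Lipschitz category: every smooth function that commutes with the invariants is a locally Lipschitz function of $\Phi$.

\noindent 4. If the conjecture fails for $M$ in the smooth category, there is an integer $d$, at most the number of positive roots of $G$, such that it holds in the class $C^{d-1,1}$ and fails in the class $C^d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a Hamiltonian action of a compact connected Lie group $G$ on a connected symplectic manifold $M$, with a proper\footnote{Our main theorem needs less than properness; see Definition \ref{open}.} moment map $\Phi:M\to\g^*$. A function $\varphi\circ\Phi$ with $\varphi$ smooth is called \emph{collective}. Guillemin and Sternberg \cite{GS1} conjectured that the collective functions exhaust the Poisson centralizer of the invariant functions in $C^\infty(M)$. When they do, $\Phi$ is said to have the \emph{division property}. Lerman \cite{Le} observed that it fails for $SU(2)$ acting on $\C^2$: there $|\Phi|$ is smooth and lies in the centralizer, but it is not a $C^1$ function of $\Phi$.

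Karshon and Lerman \cite[Theorem 1]{KL} identified the centralizer with the smooth functions that are constant on the level sets of $\Phi$. These are continuous functions of $\Phi$. Their main theorem \cite[Theorem 2]{KL} says that a smooth function is collective if, along each level set, it agrees to infinite order with a collective function. Knop \cite{Kn1} went on to describe the centralizer in terms of $\Phi(M)$ and a finite reflection group. For cotangent bundles of symmetric spaces, Jentsch \cite{Je} has recently given generators of the polynomial centralizer.

These results leave open how much regularity division by $\Phi$ consumes. The proof in \cite{KL} rests on the composite function theorem of Bierstone and Milman \cite{BM}. Its finite version, due to Bierstone, Milman and Paw\l ucki \cite{BMP}, yields $k$ derivatives from an unspecified number $\ell(k)$, and the general method does not directly give even a linear bound for $\ell(k)$; see \cite[Section 6]{BCM}. Explicit losses are known for orbit maps \cite{Wh2,Ru,Ba}, beginning with Whitney's theorem that an even $C^{2k}$ function is a $C^k$ function of $x^2$.

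In section \ref{sec:main} we state that $\ell(k)=2k$ works for every moment map as above, whatever the group and however singular the image. Theorem \ref{main} gives a necessary and sufficient condition, covers all moduli of continuity, and provides a single linear division operator. For a function that is constant on level sets, the formal hypothesis is needed only to order $2k$ and only at one point of each level set. The case $k=\infty$ contains the theorem of Karshon and Lerman, and the proof does not use \cite{BM}. At the other end of the scale, the centralizer always consists of locally Lipschitz functions of $\Phi$, which is optimal by Lerman's example. Theorem \ref{sharp} shows that the loss cannot be reduced on any compact $M$, unless the image is one orbit. Sections \ref{sec:est} and \ref{sec:ext} contain the proof of Theorem \ref{main}.

In section \ref{sec:cent} we show that the regularity of the centralizer is governed by one integer. Using Knop's theorem we bound this integer, when it is finite, in terms of $G$ alone. Thus the division property can be tested at a finite order. We do not claim that this last bound is optimal.

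We end the introduction with the idea of the proof and its sources. The local model of $\Phi$ is homogeneous under a dilation, which invites an induction on isotropy. The obstacle is that the dilation does not contract the group directions, so the derivatives of a rescaled function in these directions seem to blow up. We recover them from the flow of $\frac12|\Phi|^2$, which preserves level sets and shears the contracted directions into the group directions. The algebra here is the $\mathfrak{sl}_2$ argument by which the Killing tensor equation has finite type (see, e.g., \cite[Section 4]{Je}), and the analysis is in the spirit of Journ\'e's lemma \cite{Jo}. The local extensions are glued as in Whitney's extension theorem \cite{Wh1}. To make the operator independent of $k$ we use the device of vanishing moments due to Seeley and Stein \cite{Se,St}.

\section{Division loses half of the derivatives}\label{sec:main}

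Throughout, $G$ is compact and connected, and $\Phi$ is an equivariant moment map on a symplectic manifold $M$. We identify $\g^*$ with $\g$ by an invariant inner product and write $X=\Phi(M)$.

\begin{Definition}\label{open}
The map $\Phi$ is \emph{$G$-open} if it sends invariant open subsets of $M$ to open subsets of $X$.
\end{Definition}

\begin{Remark}
A proper moment map on a connected manifold is $G$-open and has connected level sets \cite[Theorems 2.6 and 4.2]{Kn2}; this rests on Sjamaar's work \cite{Sj}. The maps in the second part of \cite[Theorem 2]{KL}, which are semi-proper into an open set and have connected level sets, are also $G$-open \cite[Section 3]{KL}. Every moment map is $G$-open on a suitable invariant neighborhood of any given point \cite[Theorem 5.1]{Kn2}.

If $\Phi$ is $G$-open, then $X$ is locally compact, hence closed in some open set $N\subset\g$. For proper $\Phi$ we take $N=\g$. A continuous function that is constant on level sets has the form $\varphi\circ\Phi$ with $\varphi\in C^0(X)$, because $\Phi$ restricts to a quotient map from a compact invariant neighborhood of $x$ onto a neighborhood of $\Phi(x)$ in $X$.
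\end{Remark}

\begin{Notation}
A \emph{modulus} is a continuous nondecreasing function $\rho$ on $[0,\infty)$ with $\rho(0)=0$, $\rho(1)=1$ and $\rho(t)/t$ nonincreasing. For a $C^n$ function $F$ on a Euclidean space put
$$
\|F\|_{n,\rho}=\max_{|\alpha|\le n}\sup|\partial^\alpha F|
+\max_{|\alpha|=n}\sup_{z\ne z'}\frac{|\partial^\alpha F(z)-\partial^\alpha F(z')|}{\rho(|z-z'|)}.
$$
We regard each manifold as a closed submanifold of a Euclidean space. For compact $K$, let $\|F\|_{n,\rho;K}\in[0,\infty]$ be the infimum of the norms of the $C^n$ extensions of $F|_K$. The class $C^{n,\rho}$ consists of the functions for which this is finite for all $K$. For $\rho(t)=t^\tau$ we write $C^{n,\tau}$.

Given $n\ge0$ and $\rho$, we always write
$$
k=\lfloor n/2\rfloor,\qquad \Omega(t)=t^{n/2}\rho(\sqrt t),\qquad \trho(t)=t^{-k}\Omega(t).
$$
Then $\trho$ is a modulus. In the H\"older scale, passing from $C^{n,\rho}$ to $C^{k,\trho}$ halves the total exponent.

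Constants $C$ may depend on $n$, but never on $\rho$ or on the function being estimated. Since $\rho(t)\ge\min(t,1)$ and $\rho(st)\le\max(s,1)\rho(t)$, multiplication by a fixed smooth function and composition with a fixed smooth map are bounded operations with such constants. Likewise $C^{n+1}$ bounds imply $C^{n,\rho}$ bounds, and $\Omega(st)\le\max(s,1)^{k+1}\Omega(t)$.
\end{Notation}

\begin{Definition}
A function $\varphi$ on $X$ has an \emph{expansion of order $k$} at $y\in X$ if there is a polynomial $p$ of degree at most $k$ with $\varphi(y')-p(y')=o(|y'-y|^k)$ as $y'\to y$ in $X$, and $p(y)=\varphi(y)$. No uniformity in $y$ is required.
\end{Definition}

Our main result is the following.

\begin{Theorem}\label{main}
Let $\Phi$ be $G$-open, and let $N\subset\g$ be an open set in which $X$ is closed. There is a linear map $E:C^0(X)\to C^0(N)$ with $(E\varphi)|_X=\varphi$ and the following property. For every $n\ge0$, every modulus $\rho$, and every $f=\varphi\circ\Phi$ in $C^{n,\rho}(M)$, these conditions are equivalent:
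\begin{enumerate}
\item[(a)] $f$ is the pullback of a $C^k$ function on $N$;
\item[(b)] $\varphi$ has an expansion of order $k$ at every point of $X$;
\item[(c)] $E\varphi\in C^{k,\trho}(N)$.
\end{enumerate}
They are satisfied if
\begin{enumerate}
\item[(d)] each nonempty level set contains a point at which $f$ agrees to order $2k$ with a collective function.
\end{enumerate}
Moreover, for each compact $D\subset N$ there is a compact $K\subset M$ such that
\begin{equation}\label{estimate}
\|E\varphi\|_{k,\trho;D}\le C_{n,D}\,\|\varphi\circ\Phi\|_{n,\rho;K}
\end{equation}
for all $n$, all $\rho$, and all $\varphi\in C^0(X)$ that satisfy {\rm(b)}.
\end{Theorem}

\begin{Corollary}\label{integer}
Let $\Phi$ be $G$-open, let $0\le k\le\infty$, and let $f=\varphi\circ\Phi\in C^{2k}(M)$. Then $f$ is the pullback of a $C^k$ function on $N$ if and only if {\rm(b)} holds, and $E\varphi$ is then such a function. Condition {\rm(d)} is sufficient. For $k=\infty$, these conditions are to be imposed at every finite order.
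\end{Corollary}

\begin{proof}
For finite $k$, a $C^{2k}$ function has finite norm $\|\cdot\|_{2k,\rho;K}$ for some $\rho$ depending on $K$. Apply \eqref{estimate}. The proof that (d) implies (b), given at the end of section \ref{sec:ext}, uses only $f\in C^{2k}$. The case $k=\infty$ follows because $E$ does not depend on $k$.
\end{proof}

\begin{Corollary}\label{lipschitz}
Let $M$ be connected and $\Phi$ proper. Every $C^{1,1}$ function that is constant on the level sets of $\Phi$ is the pullback of a locally Lipschitz function. The centralizer of the invariant functions in $C^\infty(M)$ equals $C^\infty(M)\cap\Phi^*C^{0,1}(\g)$.
\end{Corollary}

\begin{proof}
Take $n=1$ and $\rho(t)=t$. Then $k=0$, $\trho(t)=t$, and (b) is just continuity. The second assertion follows from \cite[Theorem 1]{KL}.
\end{proof}

The regularity in Theorem \ref{main} and Corollary \ref{integer} cannot be improved.

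\begin{Theorem}\label{sharp}
Let $M$ be compact and connected, and suppose that $X$ is not a single orbit.
\begin{enumerate}
\item For every $n$ and $\rho$ there is $f=\varphi\circ\Phi\in C^{n,\rho}(M)$, satisfying {\rm(d)}, which is the pullback of a $C^{k,\rho'}$ function only if $\trho(t)=O(\rho'(t))$ as $t\to0$.
\item For every $j\ge1$ there is $f\in C^{2j-1,1}(M)$ which agrees to order $2j-1$ with a collective function along each level set, but is not the pullback of a $C^j$ function.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $c=\max|\Phi|^2$, $q=c-|\Phi|^2$ and $s=\sqrt q$. As $q$ is smooth and nonnegative, $|dq|\le Cs$, so $s$ is Lipschitz. Let $\Theta$ be smooth on $(0,\infty)$, with $\Theta(0)=0$ and $|\Theta^{(i)}(t)|\le C_it^{-i}\Omega(t)$ for all $i$. Put $f=\Theta\circ q$. The chain rule gives
$$|\nabla^if|\le C_i\,s^{n-i}\rho(s)\qquad\text{where } s>0.$$
Hence $f$ is $C^n$, and its derivatives of order at most $n$ vanish where $q=0$. Furthermore $f\in C^{n,\rho}$. Indeed, if the distance from $x$ to $x'$ is small compared with $s(x)$, use the bound for $i=n+1$; otherwise use the bound for $i=n$ at both points. Along each level set, $f$ agrees to order $n$ with a collective function.

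By Kirwan's convexity theorem \cite{Ki}, $X$ contains a segment from a point $y_0$ with $|y_0|^2=c$ to a different point $y_0+w$. Then $\langle y_0,w\rangle<0$, so $c-|y|^2$ is a coordinate on this segment near $y_0$. Thus if $f$ is the pullback of a function of a given class, $\Theta$ belongs to that class on some interval $[0,\epsilon]$.

For (1), take $\Theta(t)=\int\Omega(tu)\zeta(u)\,du$, with $\zeta\ge0$ smooth, supported in $[1,2]$, and of integral one. Then $\Omega\le\Theta=o(t^k)$. If $\Theta\in C^{k,\rho'}$, Taylor's theorem gives $\Omega(t)=O(t^k\rho'(t))$. For (2), take $n=2j-1$, $\rho(t)=t$ and $\Theta(t)=t^j\sin\log t$.
\end{proof}

\section{Estimates near an isotropic orbit}\label{sec:est}

In this section $M$ is one of the local models described in the appendix:
$$
Y=G\times_H(\m\oplus V),\qquad \Phi[g,\eta,v]=\Ad_g(\eta+\Phi_V(v)).
$$
Here $\m=\h^\perp$, and $\Phi_V:V\to\h$ is the quadratic moment map of a unitary representation. We assume that $\Phi$ is $G$-open. Put
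$$
o=[1,0,0],\qquad Y_r=\{|\eta|+|v|^2\le r\},\qquad
\delta_\lambda[g,\eta,v]=[g,\lambda\eta,\sqrt\lambda\,v].
$$
Then $\Phi\circ\delta_\lambda=\lambda\Phi$. Since $\Phi(Y_1)$ is a neighborhood of $0$ in the cone $X$, there is $\epsilon>0$ with
\begin{equation}\label{onto}
X\cap\{|y|\le\epsilon\lambda\}\subset\Phi(Y_\lambda)\qquad\text{for all }\lambda>0.
\end{equation}
In particular $X$ is closed.

We use the coordinates $(\xi,\eta,v)\mapsto[\exp\xi,\eta,v]$ on the convex set $U$ where $\xi$ lies in a small ball of $\m$ and $|\eta|+|v|^2\le1$. A \emph{fiber} is a set on which $\xi$ is constant. For a multi-index $\beta=(a,b,c)$ write
$$\partial^\beta=\partial_\xi^a\partial_\eta^b\partial_v^c,\qquad w(\beta)=|b|-|a|.$$
Dilation will control exactly the derivatives with $w\ge0$. To reach the others we use the flow
$$\theta_t(z)=\exp(t\Phi(z))\cdot z.$$
It preserves $\Phi$ and each $Y_r$, and it fixes $o$. Since $d\Phi_o(\xi,\eta,v)=\eta$, we have
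\begin{equation}\label{shear}
(d\theta_t)_o(\xi,\eta,v)=(\xi+t\eta,\eta,v).
\end{equation}

\begin{Lemma}\label{twist}
For each $n$ there are smooth functions $c_{\alpha\beta t}$ on a neighborhood of $o$ with the following property. If $h$ is $C^n$ on $Y_1$ and constant on the level sets of $\Phi|_{Y_1}$, then on this neighborhood, for $|\alpha|\le n$,
\begin{equation}\label{identity}
\partial^\alpha h=\sum_{w(\beta)\ge0}c_{\alpha\beta0}\,\partial^\beta h
+\sum_{t=1}^n\ \sum_{w(\beta)>0}c_{\alpha\beta t}\,(\partial^\beta h)\circ\theta_t .
\end{equation}
Both sums are over $|\beta|\le n$.
\end{Lemma}

\begin{proof}
Define differential operators near $o$ by $D_{\beta t}F=(\partial^\beta(F\circ\theta_{-t}))\circ\theta_t$. For our $h$ we have $D_{\beta t}h=(\partial^\beta h)\circ\theta_t$. By \eqref{shear}, the principal part of $D_{\beta t}$ at $o$ is $e^{-tL}\partial^\beta$. Here $L$ is the derivation of the algebra of constant coefficient operators that sends $\partial_{\eta_i}$ to $\partial_{\xi_i}$ and kills $\partial_{\xi_i}$ and $\partial_{v_i}$.

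The homogeneous operators of order $m\le n$ form a finite dimensional $\mathfrak{sl}_2$-module, with lowering operator $L$, in which $\partial^\beta$ has weight $w(\beta)$. Therefore $L^j$ maps the space of weight $j>0$ onto the space of weight $-j$. Since $e^{-tL}\partial^\beta$ is a polynomial of degree at most $n$ in $t$, each $L^j\partial^\beta$ is a linear combination of its values at $t=0,\dots,n$.

So the principal parts at $o$ of the operators $D_{\beta t}$ occurring in \eqref{identity} span the homogeneous operators of each order $m\le n$. By induction on the order, these $D_{\beta t}$ span the fiber at $o$ of the bundle of differential operators of order at most $n$. Some of them thus form a frame of this bundle near $o$. Expand $\partial^\alpha$ in that frame.
\end{proof}

\begin{Lemma}\label{upgrade}
For each $n$ there is $r\in(0,1)$ with the following property. Let $h$ be as in Lemma \ref{twist}. Suppose that each translate $h_g(z)=h(gz)$, $g\in G$, satisfies on $U$:
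\begin{enumerate}
\item[(i)] $|\partial^\beta h_g|\le1$ if $|\beta|\le n$ and $w(\beta)\ge0$;
\item[(ii)] $|\partial^\beta h_g(z)-\partial^\beta h_g(z')|\le\rho(|z-z'|)$ for $|\beta|=n$, provided that $w(\beta)>0$, or that $w(\beta)=0$ and $z,z'$ lie in one fiber.
\end{enumerate}
Then $\|h\|_{n,\rho;Y_r}\le C$.
\end{Lemma}

\begin{proof}
We work on a ball around $o$, which we shrink finitely many times, independently of $h$ and $\rho$. By \eqref{identity} and (i), all derivatives of order at most $n$ are bounded by $C$. Those of order less than $n$ are then Lipschitz. The terms of \eqref{identity} that involve $\theta_t$ have $w>0$. Hence \eqref{identity} and (ii) show that the $n$-jets of $h$ at two points $z,z'$ of one fiber differ by at most $C\rho(|z-z'|)$.

Now let $z,z'$ be any two points near $o$, and put $z_0=\theta_{-1}(z)$. By \eqref{shear} and the inverse function theorem, we can change the $\eta$-coordinate of $z_0$ by at most $C|z-z'|$ to get a point $z_1$ such that $z''=\theta_1(z_1)$ lies in the fiber of $z'$. The jets of $h$ at $z_0$ and $z_1$ differ by at most $C\rho(|z-z'|)$. Since $h=h\circ\theta_{-1}$, the chain rule gives such a bound for the pair $z,z''$. We also have it for the pair $z'',z'$, and hence for $z,z'$.

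The same bounds hold for each $h_g$. Finitely many translates of the final ball cover some $Y_r$, and a partition of unity finishes the proof.
\end{proof}

For $0<\lambda\le1$ define the modulus $\rho_\lambda(t)=\rho(\sqrt\lambda\,t)/\rho(\sqrt\lambda)$. The next estimate drives the induction.

\begin{Proposition}\label{rescale}
Suppose that $\|\varphi\circ\Phi\|_{n,\rho;Y_1}\le1$ and that $\varphi$ has an expansion $p$ of order $k$ at $0$. Then $|p|\le C$ on $\Phi(Y_1)$, and $h=(\varphi-p)\circ\Phi$ satisfies
$$\|h\circ\delta_\lambda\|_{n,\rho_\lambda;Y_1}\le C\,\Omega(\lambda)\qquad(0<\lambda\le1).$$
\end{Proposition}

\begin{proof}
We have $h(\delta_\lambda z)=o(\lambda^k)$ for each $z$. Thus on each fiber of $Y\to G/H$, the function $p\circ\Phi$ is the sum of the terms $\eta^bv^c$ with $2|b|+|c|\le2k$ in the Taylor polynomial of $\varphi\circ\Phi$. In particular it is bounded by $C$ on $Y_1$. As it lies in a fixed finite dimensional space of smooth functions, $\|h\|_{n,\rho;Y_1}\le C$.

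Next,
\begin{equation}\label{vanish}
\partial_\eta^b\partial_v^ch(\xi,0,0)=0\qquad\text{if }2|b|+|c|\le n.
\end{equation}
We have just seen this for $2|b|+|c|\le2k$. In the remaining case $|c|$ is odd, and $h$ is even in $v$ because $\Phi$ is. We may differentiate \eqref{vanish} in $\xi$.

For $|\beta|\le n$ we have $\partial^\beta(h\circ\delta_\lambda)=\lambda^{|b|+|c|/2}(\partial^\beta h)\circ\delta_\lambda$. Expand $\partial^\beta h$ in $(\eta,v)$ to order $n-|\beta|$. By \eqref{vanish}, each nonzero term contributes at most $C\lambda^{(n+1)/2}\le C\Omega(\lambda)$ on $U$. The remainder contributes at most
$$C\lambda^{|b|+|c|/2}\lambda^{(n-|\beta|)/2}\rho(\sqrt\lambda)=C\lambda^{w(\beta)/2}\,\Omega(\lambda).$$
So $|\partial^\beta(h\circ\delta_\lambda)|\le C\Omega(\lambda)$ when $w(\beta)\ge0$.

For $|\beta|=n$, the values of $\partial^\beta(h\circ\delta_\lambda)$ at $z$ and $z'$ differ by at most
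$$C\lambda^{n/2}\lambda^{w(\beta)/2}\rho(|\delta_\lambda z-\delta_\lambda z'|).$$
If $w(\beta)>0$, use $\sqrt\lambda\,\rho(t)\le\rho(\sqrt\lambda\,t)$. If $w(\beta)=0$ and $z,z'$ lie in one fiber, use $|\delta_\lambda z-\delta_\lambda z'|\le\sqrt\lambda\,|z-z'|$. Either way we get the bound $C\Omega(\lambda)\rho_\lambda(|z-z'|)$.

All this applies uniformly to the translates of $h$. Lemma \ref{upgrade}, with the modulus $\rho_\lambda$, now gives the desired estimate on $Y_r$. For $\lambda\le r$, the estimate on $Y_1$ follows from $h\circ\delta_\lambda=(h\circ\delta_{\lambda/r})\circ\delta_r$. For $\lambda\ge r$, it follows from $\|h\|_{n,\rho;Y_1}\le C$.
\end{proof}

Without a polynomial expansion there is still an expansion in homogeneous functions. Their smoothness on $Y$ is analogous to the automatic regularity of polynomial integrals of geodesic flows \cite{KM}.

\begin{Lemma}\label{homog}
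Let $\varphi$ be defined near $0$ in $X$, and let $F=\varphi\circ\Phi$ be $C^{2k}$ near the zero section. There are unique functions $\varphi_0,\dots,\varphi_k$ on $X$, with $\varphi_j$ positively homogeneous of degree $j$, such that $\varphi=\sum\varphi_j+o(|y|^k)$. Each $\varphi_j\circ\Phi$ is smooth on $Y$. If all derivatives of $F$ of order at most $2k$ vanish at $o$, then every $\varphi_j$ is zero.
\end{Lemma}

\begin{proof}
Taylor's theorem in $(\eta,v)$ and evenness in $v$ give
$$F\circ\delta_\lambda=\sum_{j=0}^k\lambda^jF_j+o(\lambda^k),$$
uniformly on compact sets. Here $F_j$ is continuous, and on each fiber it is a combination of the monomials $\eta^bv^c$ with $2|b|+|c|=2j$. By uniqueness of asymptotic expansions, $F_j$ is constant on level sets, so $F_j=\varphi_j\circ\Phi$. With \eqref{onto} this gives the expansion of $\varphi$.

Let $\mathcal K_j$ be the space of all continuous functions on $Y$ that have this form on each fiber and are constant on level sets. With the supremum norm on $Y_1$ it is a Banach representation of $G$, so its $G$-finite vectors are dense. A $G$-finite vector $P$ is real analytic, since $P[g,\eta,v]=(g^{-1}P)[1,\eta,v]$. Consider the finitely many numbers
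\begin{equation}\label{data}
\partial^\beta P(o),\qquad w(\beta)\ge0,\quad 2|b|+|c|=2j.
\end{equation}
Note that $|\beta|\le2j$ for these $\beta$. All other derivatives with $w\ge0$ vanish at $o$ by homogeneity. If the numbers \eqref{data} vanish too, then $P$ is flat at $o$ by Lemma \ref{twist}, and $P=0$ because $Y$ is connected.

Hence the $G$-finite vectors form a finite dimensional space, which must be all of $\mathcal K_j$. So $F_j$ is smooth and is determined by the numbers \eqref{data}. For $P=F_j$, these equal $\partial^\beta F(o)$.
\end{proof}

\section{Construction of the division operator}\label{sec:ext}

We first formulate a local version of Theorem \ref{main} that is suited to induction.

\begin{Definition}
A compact set $K\subset M$ \emph{controls} $y\in X$ if there are a compact neighborhood $W$ of $y$ in $\g$ and a linear map $E$ from $C^0(X)$ to the functions on $W$, such that $E\varphi=\varphi$ on $X\cap W$ and
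$$\|E\varphi\|_{k,\trho;W}\le C_n\|\varphi\circ\Phi\|_{n,\rho;K}$$
for all $n$, all $\rho$, and all $\varphi$ that have an expansion of order $k$ at every point of $X$. The point $y$ is \emph{controlled} if some $K$ controls it.
\end{Definition}

\begin{Remark}\label{patch}
Let $\chi\in C_c^\infty(N)$, and suppose that every point of $X\cap\supp\chi$ is controlled. Choose finitely many local operators $E_i$, and smooth functions $\zeta_i$ supported in the interiors of the corresponding sets $W_i$, with $\sum\zeta_i=1$ on $X\cap\supp\chi$. Put $E_\chi\varphi=\chi\sum\zeta_iE_i\varphi$. Then $E_\chi\varphi=\chi\varphi$ on $X$, and for one compact set $K$ and all $n,\rho,\varphi$ as above,
$$\|E_\chi\varphi\|_{k,\trho}\le C_n\|\varphi\circ\Phi\|_{n,\rho;K}.$$
\end{Remark}

The following lemma lets us avoid choosing a degree when we subtract Taylor polynomials.

\begin{Lemma}\label{reproduce}
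Let $X\subset\g$ be a cone, and let $\cP$ be a graded space of polynomials that restricts injectively to $X$. There is a linear map $S$ from the continuous functions of polynomial growth on $X$ to $C^\infty(\g)$ such that $S(p|_X)=p$ for all $p\in\cP$, and
$$\|S\psi\|_{C^j(D)}\le C_{j,m,D}\,\sup_{y\in X}\,(1+|y|)^{-m}|\psi(y)|$$
for all $j,m\ge0$ and all balls $D$.
\end{Lemma}

\begin{proof}
The function $\kappa(x)=(2\pi^{3/2})^{-1}\int_{-\pi}^\pi e^{-(x+\sqrt{-1}\,\tau)^2}d\tau$ is real and $O(e^{-x^2})$. A shift of contour shows that, for $j\in\Z$, the integral $\int e^{jx}\kappa(x)\,dx$ is $1$ if $j=0$ and is $0$ otherwise.

Let $p_1,p_2,\dots$ be a homogeneous basis of $\cP$, with degrees $d_i$. Choose finite linear combinations $\ell_i$ of point evaluations on $X$ such that $\ell_i(p_{i'})=\delta_{ii'}$ whenever $d_{i'}=d_i$. For numbers $s_i\ge1$, put
$$\Lambda_i\psi=\int_\R(s_ie^x)^{-d_i}\,\ell_i\big(\psi(s_ie^x\,\cdot\,)\big)\,\kappa(x)\,dx.$$
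Then $\Lambda_i(p_{i'})=\delta_{ii'}$ for all $i'$. If $|\psi|\le(1+|y|)^m$, then $|\Lambda_i\psi|\le C_{i,m}s_i^{m-d_i}$, with $C_{i,m}$ independent of $s_i$. When $d_i>0$, choose $s_i$ so large that
$$C_{i,d_i-1}\,s_i^{-1}\,\|p_i\|_{C^i(\{|y|\le i\})}\le2^{-i}.$$
For a given $m$ we have $d_i-1\ge m$ for all but finitely many $i$. Therefore $S\psi=\sum(\Lambda_i\psi)\,p_i$ has the required properties.
\end{proof}

\begin{Proposition}\label{step}
Let $Y$ be a $G$-open model, and let $\z$ be the intersection of $\m$ with the center of $\g$. If every point of $X\smallsetminus\z$ is controlled, then $0$ is controlled by $Y_r$ for every $r>0$.
\end{Proposition}

\begin{proof}
By dilation it suffices to treat $r=2$. For $u\in\z$, the map $[g,\eta,v]\mapsto[g,\eta+u,v]$ covers translation by $u$. It sends $Y_1$ into $Y_2$ when $|u|\le1$. In particular $X=\z+X'$, where $X'=X\cap\z^\perp$. Choose a graded complement $\cP'$ to the ideal of $X'$ in $\R[\z^\perp]$, and put $\cP=\R[\z]\otimes\cP'$. This is a graded complement to the ideal of $X$. It is preserved by the substitutions $y\mapsto u+\lambda y$ with $u\in\z$ and $\lambda>0$. Let $S$ be given by Lemma \ref{reproduce}.

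\smallskip
\emph{The operator.} Choose a lattice $\z_\Z\subset\z$ and a function $\chi_1\in C_c^\infty(\z)$ whose lattice translates sum to $1$. Choose $\chi_2\in C_c^\infty(\z^\perp\smallsetminus\{0\})$ whose dyadic dilates sum to $1$ away from $0$. Put $\chi=\chi_1\otimes\chi_2$. By hypothesis and Remark \ref{patch}, we have an operator $E_\chi$, whose compact set $K$ lies in some $Y_{r_0}$ with $r_0\ge1$. For continuous $\psi$ of polynomial growth on $X$, define
$$T\psi=\chi\,S\psi+E_\chi\big(\psi-(S\psi)|_X\big).$$
Then $T\psi$ is supported in $\supp\chi$ and equals $\chi\psi$ on $X$. Moreover $T(p|_X)=\chi p$ for $p\in\cP$.

Let $I$ be the set of pairs $(u,\lambda)$ with $\lambda\in2^{\Z}$, $\lambda\le1/r_0$, $u\in\lambda\z_\Z$ and $|u|\le1$. The functions $\chi_{u,\lambda}(y)=\chi((y-u)/\lambda)$, for $(u,\lambda)\in I$, sum to $1$ on $2W\smallsetminus\z$, where $W$ is a small ball around $0$.

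We first multiply $\varphi$ by a fixed cutoff function equal to $1$ near $0$. By \eqref{onto}, we may thus assume that $\varphi$ vanishes outside $\Phi(Y_1)$. Define $E\varphi=\varphi$ on $\z$, and
$$
E\varphi(y)=\sum_{(u,\lambda)\in I}T\big(\varphi(u+\lambda\,\cdot\,)\big)\Big(\frac{y-u}{\lambda}\Big)\qquad(y\notin\z).
$$
The sum is locally finite off $\z$, and $E\varphi=\varphi$ on $X\cap W$. The construction is linear and involves neither $n$ nor $\rho$.

\smallskip
\emph{Estimates for each term.} Suppose that $\varphi$ has expansions of order $k$ everywhere and that $\|\varphi\circ\Phi\|_{n,\rho;Y_2}\le1$. Then $|\varphi|\le1$. For $u\in\z$ with $|u|\le1$, let $P_u\in\cP$ be the expansion at $u$, and put
$$\psi_{u,\lambda}(y)=(\varphi-P_u)(u+\lambda y).$$
Apply Proposition \ref{rescale} to $\varphi(u+\cdot\,)$. It shows that the coefficients of $P_u$ are bounded by $C$. At the scale $r_0\lambda$, it also gives
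\begin{equation}\label{e1}
\|\psi_{u,\lambda}\circ\Phi\|_{n,\rho_\lambda;K}\le C\Omega(\lambda)\qquad(\lambda\le1/r_0).
\end{equation}
Furthermore,
\begin{equation}\label{e2}
|(\varphi-P_u)(u+y)|\le C\Omega(|y|)\qquad(y\in X).
\end{equation}
For $|y|\le\epsilon$ this follows from Proposition \ref{rescale} and \eqref{onto}. For $|y|\ge\epsilon$ it follows from the bounds on $\varphi$ and $P_u$.

We draw two conclusions from \eqref{e2}. First, suppose that $|u-u'|\le C\lambda$. The polynomial $(P_u-P_{u'})(u+\lambda\,\cdot\,)$ lies in $\cP$, has degree at most $k$, and is bounded by $C\Omega(\lambda)$ on the unit ball of $X$. By equivalence of norms in finite dimensions,
\begin{equation}\label{e3}
\text{the coefficients of }(P_u-P_{u'})(u+\lambda\,\cdot\,)\text{ are at most }C\Omega(\lambda).
\end{equation}
Second, $|\psi_{u,\lambda}(y)|\le C\Omega(\lambda)(1+|y|)^{k+1}$ on $X$. So $S\psi_{u,\lambda}$ has $C^{n+1}$ norm at most $C\Omega(\lambda)$ on any fixed ball. Combining this with \eqref{e1}, and using the estimate for $E_\chi$ with the modulus $\rho_\lambda$, we obtain
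\begin{equation}\label{e4}
\|T\psi_{u,\lambda}\|_{k,\widetilde{\rho_\lambda}}\le C\Omega(\lambda),
\qquad\text{where }\widetilde{\rho_\lambda}(t)=\trho(\lambda t)/\trho(\lambda).
\end{equation}

\smallskip
\emph{Summation.} Let $y\in W\smallsetminus\z$, let $\bar y$ be its projection to $\z$, and let $s=|y-\bar y|$. Since $T(p|_X)=\chi p$ for $p\in\cP$, on the ball of radius $s/2$ around $y$ we have
$$
E\varphi-P_{\bar y}=\sum_{(u,\lambda)}\Big(\chi_{u,\lambda}\,(P_u-P_{\bar y})+(T\psi_{u,\lambda})\Big(\frac{\cdot-u}{\lambda}\Big)\Big).
$$
A bounded number of terms are nonzero on this ball. For each of them, $\lambda$ is comparable to $s$ and $|u-\bar y|\le C\lambda$. Undoing the scaling in \eqref{e3} and \eqref{e4}, we find that the derivatives of $E\varphi$ of order $k$ have modulus of continuity $C\trho$ on this ball, and that
\begin{equation}\label{e5}
|\partial^\alpha(E\varphi-P_{\bar y})(y)|\le Cs^{k-|\alpha|}\trho(s)\qquad(|\alpha|\le k).
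\end{equation}

Put $e_\alpha=\partial^\alpha E\varphi$ off $\z$, and $e_\alpha(u)=\partial^\alpha P_u(u)$ for $u\in\z$. From \eqref{e5}, and from \eqref{e3} with $\lambda=|y-u|$, we get
\begin{equation}\label{e6}
|e_\alpha(y)-\partial^\alpha P_u(y)|\le C|y-u|^{k-|\alpha|}\trho(|y-u|)\qquad(y\in W,\ u\in\z\cap W).
\end{equation}
Hence each $e_\alpha$ is continuous and bounded by $C$. For $|\alpha|<k$, it is differentiable at $u$, with the same first derivatives as $\partial^\alpha P_u$. So $E\varphi$ is $C^k$ on $W$, with derivatives $e_\alpha$.

Finally, let $|\alpha|=k$ and $y,y'\in W$. We claim that $|e_\alpha(y)-e_\alpha(y')|\le C\trho(|y-y'|)$. If $|y-y'|<|y-\bar y|/2$, this was shown above. Otherwise, apply \eqref{e6} with $u=\bar y$ at both points, noting that $\partial^\alpha P_u$ is constant. Multiplying by a cutoff function gives the required estimate on a smaller closed ball.
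\end{proof}

\begin{Proposition}\label{all}
If $\Phi$ is $G$-open, every point of $X$ is controlled.
\end{Proposition}

\begin{proof}
Let $y=\Phi(x)$. We argue for all groups and manifolds at once, by lexicographic induction on the pair
$$\big(\dim[\g_y,\g_y],\ \dim G_x\big).$$
Take $G'$, $\gamma$, $Y$, $r$ and $\pi$ from Lemma \ref{chart}. Then $[\g',\g']=[\g_y,\g_y]$ and $H=G_x$. Let $\z\subset\g'$ be as in Proposition \ref{step}, and let $x'=[g,\eta,v]\in Y$ be a point with $\Phi_Y(x')\notin\z$.

If $\Phi_Y(x')$ is not central, the pair attached to $x'$ has a smaller first entry. If it is central, the first entry is the same, and $\Phi_V(v)\ne0$, since otherwise $\Phi_Y(x')=\eta\in\z$. Then $\h$ does not annihilate $v$, so the stabilizer of $x'$ has smaller dimension than $H$. In either case $\Phi_Y(x')$ is controlled, by induction. (For the least pair there is no such $x'$.)

By Proposition \ref{step}, $Y_r$ controls $0$, with some operator $E_Y$. Let $\zeta$ be a cutoff function supported in the domain of $\gamma$ and equal to $1$ near $0$. Expansions of order $k$ are preserved by diffeomorphisms and by multiplication by smooth functions. Hence the operator $\varphi\mapsto E_Y(\zeta\cdot(\varphi\circ\gamma))\circ\gamma^{-1}$ shows that $\pi(Y_r)$ controls $y$.
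\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\{\chi_i\}$ be a locally finite smooth partition of unity on $N$ with compact supports. Put $E=\sum E_{\chi_i}$, using Proposition \ref{all} and Remark \ref{patch}. Then $E\varphi$ extends $\varphi$, and \eqref{estimate} holds. Its case $n=0$, with $\rho$ chosen according to $\varphi$ and $K$, shows that $E\varphi$ is continuous for every $\varphi\in C^0(X)$. The estimate also shows that (b) implies (c). Clearly (c) implies (a), and (a) implies (b).

Suppose that $f$ is $C^{2k}$ and agrees to order $2k$ at $x$ with $\psi\circ\Phi$, where $\psi$ is smooth. Take $\gamma$ and $\pi$ from Lemma \ref{chart}. Then $(f-\psi\circ\Phi)\circ\pi$ vanishes to order $2k$ at $o$. Lemma \ref{homog}, applied to $(\varphi-\psi)\circ\gamma$, gives $(\varphi-\psi)(y')=o(|y'-\Phi(x)|^k)$ on $X$. Thus (d) implies (b).
\end{proof}

\section{The regularity of the centralizer}\label{sec:cent}

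In this section $M$ is connected and $\Phi$ is proper. By the \emph{centralizer} we mean the centralizer of the invariant functions in $C^\infty(M)$, that is, the smooth functions that are constant on level sets. Let $d(\Phi)$ be the least $j$ such that some function in the centralizer is not the pullback of a $C^j$ function. If there is no such $j$, put $d(\Phi)=\infty$. We always have $d(\Phi)\ge1$.

\begin{Theorem}\label{cent}
\begin{enumerate}
\item If $n<2d(\Phi)$, every function in $C^{n,\rho}(M)$ that is constant on level sets is the pullback of a $C^{k,\trho}$ function. In particular, if $d=d(\Phi)$ is finite, the centralizer equals $C^\infty(M)\cap\Phi^*C^{d-1,1}(\g)$.
\item The map $\Phi$ has the division property if and only if $d(\Phi)=\infty$. Otherwise $d(\Phi)$ is at most the number $\nu(G)$ of positive roots of $G$.
\end{enumerate}
\end{Theorem}

Thus when the division property holds, as it does for tori, condition (b) of Theorem \ref{main} is automatic.

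For $y\in X$, let $\gamma$ and the cone $\Gamma$ be as in Lemma \ref{chart}. For $x\in\Phi^{-1}(y)$, let $\cA_x$ be the graded algebra spanned by those functions on $\Gamma$ that are homogeneous of nonnegative integer degree and have a smooth pullback to the model at $x$. Put $\cA(y)=\bigcap_{x\in\Phi^{-1}(y)}\cA_x$.

\begin{Lemma}\label{equiv}
For an integer $k\ge0$ the following are equivalent:
\begin{enumerate}
\item[(i)] $k<d(\Phi)$;
\item[(ii)] for every $y\in X$, the homogeneous elements of $\cA(y)$ of degree at most $k$ are restrictions of polynomials;
\item[(iii)] whenever $\varphi\circ\Phi\in C^{2k}(M)$, the function $\varphi$ has an expansion of order $k$ at every point of $X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume (i), and let $\psi\in\cA(y)$ be homogeneous of degree $j\le k$. The function $\psi\circ\gamma^{-1}\circ\Phi$ is smooth near each $x\in\Phi^{-1}(y)$, because the map $\pi$ of Lemma \ref{chart} is a submersion. By properness, it is smooth on the preimage of a neighborhood of $y$. Multiplying by the pullback of a cutoff function gives an element of the centralizer. By (i), $\psi$ has an expansion $p$ of order $k$ at $0$. By homogeneity, $\psi$ is the restriction of the part of $p$ of degree $j$. This proves (ii).

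Assume (ii), and let $\varphi\circ\Phi\in C^{2k}(M)$. Apply Lemma \ref{homog} to $\varphi\circ\gamma$ in the model at $x$. The resulting homogeneous functions on $\Gamma$ are unique, so they do not depend on $x\in\Phi^{-1}(y)$. Hence they lie in $\cA(y)$ and are polynomials. This proves (iii). Finally, (iii) implies (i) by Corollary \ref{integer}.
\end{proof}

The next lemma combines Knop's theorem with standard algebraic geometry. It is used only for the bound $\nu(G)$.

\begin{Lemma}\label{degree}
As a module over the polynomials, $\cA(y)$ is generated by homogeneous elements of degree at most $\nu(G)$.
\end{Lemma}

\begin{proof}
The group $G'$ of Lemma \ref{chart} has $\nu(G')\le\nu(G)$, so we rename it $G$. Let $\ft_+$ be a Weyl chamber, and let $\fa$ be the span of $\Gamma\cap\ft_+$. Let $\cB$ be the normalization of the graded ring of polynomial functions on
$$\{(\Ad_ga,a):g\in G,\ a\in\fa\}\subset\g\times\fa.$$
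The normalizer of $\fa$ in the Weyl group, modulo its centralizer, is a finite group $\cW$. It acts on the second factor, and hence on $\cB$ by graded $\R[\g]$-algebra automorphisms. The normalization is a homeomorphism on real points \cite[Proposition 3.2]{Kn1}. So $\cB$ embeds in the functions on $\Gamma$ by way of the map $\Ad_ga\mapsto(\Ad_ga,a)$, $a\in\Gamma\cap\ft_+$, whose image is Zariski dense.

The zero section of the model at $x$ has an invariant neighborhood that is convex in Knop's sense \cite[Theorem 5.1]{Kn2}. For such a neighborhood, \cite[Theorem 3.5]{Kn1} provides a subgroup $\cW_x\subset\cW$ with this property: the smooth functions that are constant on level sets are exactly the smooth functions of the pullbacks of generators of $\cB^{\cW_x}$. Taking homogeneous generators and expanding at the vertex, we get $\cA_x=\cB^{\cW_x}$. Hence $\cA(y)$ is the ring of invariants of the group generated by all the $\cW_x$. It is therefore a direct summand of the graded module $\cB$, and it suffices to treat $\cB$.

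Let $Q\subset G_\C$ be a parabolic subgroup whose Levi factor is the centralizer of $\fa$, and let $\mathfrak n$ be the nilradical of its Lie algebra. Put $Z=G_\C\times_Q(\fa_\C\oplus\mathfrak n)$. The natural map $Z\to\g_\C\times\fa_\C$ is proper and birational onto the complexification of the above variety. Hence $\cB\otimes\C=H^0(Z,\mathcal O_Z)$, as in the proof of \cite[Proposition 3.4]{Kn1}. The canonical bundle of $Z$ is trivial, so $H^i(Z,\mathcal O_Z)=0$ for $i>0$ by the Grauert--Riemenschneider theorem \cite{GR}.

Now $Z$ is a subbundle of the trivial bundle $(G_\C/Q)\times\g_\C$. Let $\mathcal E$ be the dual of the quotient bundle. Given the vanishing above, the Kempf--Lascoux--Weyman complex \cite[Theorem 5.1.2]{We} is a minimal free resolution of $H^0(Z,\mathcal O_Z)$ over $\C[\g_\C]$. Its space of generators in degree $j$ is $H^j(G_\C/Q,\bigwedge^j\mathcal E)$. This space vanishes for $j>\dim G_\C/Q$, and $\dim G_\C/Q\le\nu(G)$.
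\end{proof}

\begin{proof}[Proof of Theorem \ref{cent}]
If $n<2d(\Phi)$, then $k<d(\Phi)$, and (1) follows from Lemma \ref{equiv} and Theorem \ref{main}. For its last assertion take $n=2d-1$ and $\rho(t)=t$.

The division property clearly implies $d(\Phi)=\infty$. The converse is the case $k=\infty$ of Corollary \ref{integer}. Suppose that $d(\Phi)>\nu(G)$. By Lemmas \ref{equiv} and \ref{degree}, every $\cA(y)$ consists of polynomials. By Lemma \ref{equiv} again, $d(\Phi)=\infty$.
\end{proof}

\begin{Example}
In Lerman's example $d(\Phi)=1=\nu(SU(2))$. Larger finite values occur. Let $G=Sp(m+1)$ act on $T^*\mathbb HP^m$, with $m\ge3$. Off the zero section, $\Phi$ is a submersion onto a submanifold, and its level sets are the orbits of the geodesic flow. So $\cA(y)$ consists of polynomials for $y\ne0$, while $\cA(0)$ is the algebra of Killing tensors. The Killing vector fields are the components of $\Phi$. Matveev and Nikolayevsky \cite{MN} found quadratic Killing tensors that are not polynomials in them. Hence $d(\Phi)=2$: every function in the centralizer is a $C^{1,1}$ function of $\Phi$, and some are not $C^2$ functions of $\Phi$.
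\end{Example}

\appendix
\section{Local normal form and the shape of the moment image}

Let $H\subset G$ be a closed subgroup, and let $V$ be a unitary representation of $H$ with quadratic moment map $\Phi_V$. The associated \emph{model} is the symplectic reduction of $T^*G\times V$ by $H$. It is the Hamiltonian $G$-manifold $Y=G\times_H(\h^\perp\oplus V)$ of section \ref{sec:est}, and we denote its moment map by $\Phi_Y$. The following facts are due to Guillemin, Sternberg and Marle; see \cite{GS2}, \cite[Appendix A]{KL} and \cite[Section 5]{Kn2}.

\begin{Theorem}[Cross-section and local normal form]\label{normal}
\begin{enumerate}
\item Let $y\in\g$, and let $\Sigma$ be a small open ball around $y$ in $\g_y$. The group $G_y$ is connected, and $R=\Phi^{-1}(\Sigma)$ is a Hamiltonian $G_y$-manifold with moment map $\Phi|_R$. The maps $G\times_{G_y}\Sigma\to\g$ and $G\times_{G_y}R\to M$ are open embeddings.
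\item If $\Phi(x)=0$, an invariant neighborhood of $x$ is isomorphic, as a Hamiltonian $G$-manifold, to a neighborhood of the zero section in a model with $H=G_x$. The isomorphism sends $x$ to $o$.
\end{enumerate}
\end{Theorem}

We used them in the following form; compare \cite[Section 3]{KL}.

\begin{Lemma}\label{chart}
Let $\Phi$ be $G$-open and let $y\in X$. Put $G'=\mathbb T^l\times G_y$, where $l=\dim G/G_y$. There are a cone $\Gamma\subset\g'$ and a diffeomorphism $\gamma$ from a neighborhood of $0$ in $\g'$ onto a neighborhood of $y$ in $\g$, such that $\gamma(0)=y$ and $\gamma^{-1}(X)$ is the part of $\Gamma$ in the domain of $\gamma$.

Moreover, for each $x\in\Phi^{-1}(y)$ there are a $G'$-open model $Y$ for $G'$ with $H=G_x$, a number $r>0$, and a submersion $\pi$ from a neighborhood of $Y_r$ to $M$, such that
$$\Phi_Y(Y)=\Gamma,\qquad \pi(o)=x,\qquad \Phi\circ\pi=\gamma\circ\Phi_Y.$$
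\end{Lemma}

\begin{proof}
Take $\Sigma$ and $R$ from Theorem \ref{normal}. Choose a ball $\Delta\subset\R^l$ and a smooth map $\sigma:\Delta\to G$, with $\sigma(0)=1$, that induces a chart of $G/G_y$. Put $\gamma(b,s)=\Ad_{\sigma(b)}(y+s)$. The open subset $M'=\mathbb T^l\times\Delta\times R$ of $T^*\mathbb T^l\times R$ is a Hamiltonian $G'$-manifold. Its moment map is $\Phi'(t,b,z)=(b,\Phi(z)-y)$, with image $X_0=\gamma^{-1}(X)$. The map $\pi(t,b,z)=\sigma(b)z$ is a submersion with $\Phi\circ\pi=\gamma\circ\Phi'$. If $O\subset R$ is open and $G_y$-invariant, then $\Phi(O)=\Phi(G\cdot O)\cap\Sigma$. It follows that $\Phi'$ is $G'$-open.

Let $Y$ be the model of $M'$ at $(1,0,x)$, and identify a neighborhood of some $Y_{2r}$ with an open subset of $M'$. By openness, there is an open ball $B$ around $0$ with $X_0\cap B\subset\Phi_Y(Y_r)$. We claim that
$$\Phi_Y(Y)\cap B=X_0\cap B.$$
Only the inclusion $\subset$ needs proof. Let $z\in\Phi_Y(Y)\cap B$. By homogeneity, $2^{-j}z\in X_0$ for large $j$. Whenever $j\ge1$ and $2^{-j}z\in X_0$, we have $2^{-j}z\in\Phi_Y(Y_r)$, and hence $2^{1-j}z\in\Phi_Y(Y_{2r})\subset X_0$. Descending on $j$ proves the claim.

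Thus the cone $\Gamma=\Phi_Y(Y)$ has the same germ at $0$ as $X_0$. In particular it does not depend on $x$. To check that $\Phi_Y$ is $G'$-open near a given orbit, dilate the orbit into $Y_r\cap\Phi_Y^{-1}(B)$ and use the claim and the openness of $\Phi'$. Finally, shrink the domain of $\gamma$ once, and then shrink $r$ for each $x$.
\end{proof}

\end{document}
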